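\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A spectral characterization of distance-regular graphs with classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannai and Ito conjectured that primitive distance-regular graphs of large diameter are $Q$-polynomial. We study this conjecture when $b=b_1/(\theta_1+1)$ is bounded, for example when $\theta_1\geq\varepsilon k$. We prove that a non-bipartite distance-regular graph with $c_2\geq7$, whose diameter is large in terms of $b$, has classical parameters or has its intersection array in one of two explicit families. For geometric graphs $c_2\geq3$ suffices, and the two families do not occur. Both statements follow from a theorem in which the diameter bound is independent of $b$. We also prove the conjecture of Lv and Koolen that $\tau_i$ is bounded in terms of $i$ and $b$.
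\end{abstract}

\section{Introduction}
Our graphs are finite and have no loops or multiple edges. The terminology is that of \cite{bcn,dkt} and is recalled in Section~\ref{sec:def}.

For a distance-regular graph $\Gamma$ of valency $k$ and diameter $D\geq3$, with eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$, put
\[
b=\frac{b_1}{\theta_1+1},\qquad \kappa=\frac{k}{a_1+1}.
\]
If $\Gamma$ has classical parameters $(D,q,\alpha,\beta)$ with $q\geq1$, then $b=q$. Graphs with classical parameters are $Q$-polynomial, and most of the structure theory for large diameter assumes one of these two properties. The following conjecture predicts that little is lost by doing so.

\begin{conjecture}[cf.~{\cite[p.~312]{BI}}]\label{conj}
A primitive distance-regular graph of sufficiently large diameter is $Q$-polynomial.
\end{conjecture}

The graphs with $b=1$ are classified \cite[Theorem~4.4.11]{bcn}, and Kivva \cite{Kiv} treated geometric graphs with $b$ close to $1$ under further conditions. Koolen and Bang \cite{KB} conjectured a classification of the geometric graphs with $c_2\geq2$ and fixed $\theta_D$; in that setting the diameter is bounded. Lv and Koolen \cite{LK} made progress on their conjecture and asked how far $b$ controls a distance-regular graph. In particular, they conjectured that the geometric parameter $\tau_i$ is bounded in terms of $i$ and $b$. Hong, Hu and Lv \cite{HHL} proved $-\theta_D<(b+1)^{D-1}$, leaving this conjecture open.

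We show that, for large diameter, a bound on $b$ forces the exact form of the intersection array. Call $\Gamma$ \emph{branched} if some $\mu$-graph has a vertex with at least two non-neighbours in that $\mu$-graph. This holds if $\Gamma$ has an induced $K_{2,3}$, and it fails for the Hamming graphs, the Johnson graphs and the halved cubes. Call $\Gamma$ \emph{exceptional} if $b=q^2$ for an integer $q\leq-2$ and, with $[i]=(q^i-1)/(q-1)$,
\begin{equation}\label{exc}
c_i=c(i),\quad b_i=q\bigl(c(i+1)-c(D+1)\bigr)\qquad(0\leq i\leq D),
\end{equation}
where either $c(i)=q^{i-1}[i]$ for all $i$, or $c(i)=[i]^2$ for all $i$. Our main result is the following.

\begin{theorem}\label{main}
For every $C>0$ there is a $D_0$ with the following property. If $\Gamma$ is a non-bipartite branched distance-regular graph with diameter $D\geq D_0$ and
\begin{equation}\label{hyp}
(b+2)^D\leq\kappa^C,
\end{equation}
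then $\Gamma$ has classical parameters or is exceptional.
\end{theorem}

Condition \eqref{hyp} is necessary for classical parameters with $q\geq2$. Indeed, $b_{D-1}>0$ then gives $a_1+1=\beta+q\alpha[D-1]<(q+1)\beta$. Hence $\kappa>q^{D-2}$, and \eqref{hyp} holds with $C=4$ when $D\geq4$. So one absolute diameter bound serves for all $q$. For bounded $b$, condition \eqref{hyp} can be dropped.

\begin{theorem}\label{bounded}
For every $B>0$ there is a $D_1$ with the following property. Let $\Gamma$ be a non-bipartite distance-regular graph with $b\leq B$ and $D\geq D_1$. If $c_2\geq7$, or if $\Gamma$ is branched, then $\Gamma$ has classical parameters or is exceptional.
\end{theorem}

Note that $\theta_1\geq k/B$ implies $b\leq B$. For geometric graphs we obtain the following.

\begin{theorem}\label{geo}
Let $\Gamma$ be a geometric distance-regular graph with $D\geq3$ and $b\leq B$.
\begin{enumerate}
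\item If $\Gamma$ is not bipartite, $c_2\geq3$, and $D$ is sufficiently large in terms of $B$, then $\Gamma$ has classical parameters $(D,b,\alpha,\beta)$.
\item In all cases, $\tau_i$ is bounded in terms of $i$ and $B$. Thus \cite[Conjecture~4]{LK} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item An exceptional graph with $c_2\geq3$ has $0<a_1<b^{3/2}$. Hence Conjecture~\ref{conj} holds for graphs with bounded $b$ and $c_2\geq7$ whenever $a_1=0$ or $a_1\geq b^{3/2}$. We have not been able to exclude the arrays \eqref{exc}. For $q=-2$ and $D=2$, the first is the array $\{22,20;1,2\}$ of the Berlekamp--van Lint--Seidel graph.
\item We determine intersection arrays and not graphs. Classical arrays of large diameter can have several realizations \cite{vDK,QXGK}. In Theorem~\ref{geo}(1) with $b\geq2$, it follows from \cite[Theorem~1]{LK2} that $\Gamma$ is a Grassmann graph or a bilinear forms graph, unless $\beta/|\theta_D|$ is bounded in terms of $b$.
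\item The proofs use a limit argument and give no explicit values of $D_0$ and $D_1$.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section~\ref{sec:def} contains the preliminaries, and Section~\ref{sec:ineq} gives an inequality for branched graphs. In Section~\ref{sec:bounds} we show that the multiplicity of $\theta_1$ is polynomial in $k$. In Section~\ref{sec:alg} we show that the standard sequences of all eigenvalues of polynomial multiplicity span the coordinate ring of a curve, and we parametrize this curve. This takes the place of Leonard's theorem \cite{Leo}, which needs the $Q$-polynomial property. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorems~\ref{bounded} and~\ref{geo} in Section~\ref{sec:cor}.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Distance-regular graphs}
Let $\Gamma$ be distance-regular with $v$ vertices and diameter $D\geq3$. We use the usual symbols $\Gamma_j(x)$, $\Gamma(x)$, $a_j,b_j,c_j,k_j$ and $p^h_{ij}$, with $c_0=b_D=0$. A \emph{$\mu$-graph} is the subgraph induced on the common neighbours of two vertices at distance $2$. A branched graph has $c_2\geq3$. For $f=(f_0,\dots,f_D)$ put
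\[
(Lf)_j=c_jf_{j-1}+a_jf_j+b_jf_{j+1}.
\]
The \emph{standard sequence} $u(\theta)$ of an eigenvalue $\theta$ is given by $Lu(\theta)=\theta u(\theta)$ and $u_0(\theta)=1$. Here $u_j(\theta)$ is a polynomial of degree $j$ in $\theta$. The multiplicity of $\theta$ is $m(\theta)=v/\sum_jk_ju_j(\theta)^2$, and its primitive idempotent has entries $m(\theta)u_{d(x,y)}(\theta)/v$.

We write $u=u(\theta_1)$ and $\lambda=u_1=\theta_1/k$. Then $u_0-u_1=b(u_1-u_2)$ and $0<\lambda<1/b$. There are unit vectors $\bar x$, one for each vertex, with $\langle\bar x,\bar y\rangle=u_{d(x,y)}$.

The numbers $\theta_1,\dots,\theta_D$ are the eigenvalues of the tridiagonal matrix with rows $(c_j,\ k-b_j-c_{j+1},\ b_{j+1})$ for $0\leq j<D$, which describes the action of $L$ on the differences $f_j-f_{j+1}$ \cite[p.~130]{bcn}. By the Perron--Frobenius theorem, $u$ is strictly decreasing, and for every $\chi>0$,
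\begin{equation}\label{PF}
\theta_1\geq\min_{0\leq j<D}\Theta_j(\chi),\qquad \Theta_j(\chi)=\chi^{-1}c_j+k-b_j-c_{j+1}+\chi b_{j+1}.
\end{equation}

\begin{lemma}[cf.~\cite{Koo,BHK}]\label{known}
\begin{enumerate}
\item If $c_i>c_{i-1}$, then $c_i\geq c_{i-j}+c_j$ for $1\leq j<i$. If $b_i>b_{i+1}$, then $b_i\geq b_{i+j}+c_j$ for $1\leq j\leq D-i$.
\item If $c_j>1$ and $D\geq3j$, then $c_{2j}>c_j$.
\end{enumerate}
\end{lemma}

\subsection{Classical parameters and geometric graphs}
Put $[j]=1+q+\dots+q^{j-1}$. The graph $\Gamma$ has \emph{classical parameters} $(D,q,\alpha,\beta)$, with \emph{base} $q$, if
\[
b_j=([D]-[j])(\beta-\alpha[j]),\qquad c_j=[j](1+\alpha[j-1]).
\]
Suppose that $q$ is real and $|q|>1$. Since $c_0=b_D=0$ and $c_1=1$, the graph has classical parameters with base $q$ as soon as $b_j$ and $c_j$ are polynomials of degree at most $2$ in $q^j$, and the coefficient of $q^{2j}$ in $b_j$ is $q$ times that in $c_j$.

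Put $r=-\theta_D$ and $s=k/r$. The graph is \emph{geometric} if its edges are partitioned by cliques of order $s+1$, called \emph{lines}. A vertex at distance $j$ from a line is then at distance $j$ from exactly $\phi_j$ of its vertices. If $d(x,y)=j$, then exactly $\tau_j$ lines through $x$ are at distance $j-1$ from $y$. By \cite[Lemmas~4.1 and~4.2]{KB},
\begin{equation}\label{eqgeo}
c_j=\tau_j\phi_{j-1},\qquad k-b_j=\tau_js+(r-\tau_j)(\phi_j-1),
\end{equation}
and $\tau_2\geq\phi_1$ if $c_2\geq2$.

\subsection{Sequences of graphs}
We shall argue by contradiction with a sequence of graphs. Fix a non-principal ultrafilter on its index set, and let ${}^*\mathbb Z\subset{}^*\mathbb Q\subset{}^*\mathbb R\subset K={}^*\mathbb C$ be the ultrapowers. The field $K$ is algebraically closed. We write $\Gamma$ for the sequence and regard $k,D,b,\theta_1,\dots$ as elements of $K$. An \emph{eigenvalue} of $\Gamma$ is a choice of an eigenvalue of each graph. An equation or inequality holds for $\Gamma$ if it holds for almost all of the graphs. The elements of ${}^*\mathbb Z$ are \emph{hyperintegers}. Indices, degrees and exponents are ordinary integers, except where they are allowed to run up to $D$.

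Call $\xi\in K$ \emph{moderate} if $|\xi|\leq(b+2)^n$ for some $n\in\mathbb N$, and \emph{negligible} if $|\xi|\leq(b+2)^{-n}$ for all $n\in\mathbb N$. The moderate elements form a valuation ring, whose maximal ideal consists of the negligible ones. A \emph{unit} is a unit of this ring, and $\xi\approx\eta$ means that $\xi-\eta$ is negligible. If $b$ is bounded, then ``moderate'' simply means ``bounded''.

Let $F$ be the field of fractions of the moderate hyperintegers, and let $K_0$ be its algebraic closure in $K$. The elements of $F$ are moderate, and valuation rings are integrally closed. Hence \emph{every non-zero element of $K_0$ is a unit}.

\begin{lemma}\label{runge}
Suppose that $k$ is not moderate. If $\varphi\in K_0(Y)$ and $\varphi(k)\in{}^*\mathbb Z$, then $\varphi$ is a polynomial.
\end{lemma}
\pf Since $k$ is transcendental over $K_0$, every automorphism of $K$ over ${}^*\mathbb Q$ fixes $\varphi$. So $\varphi$ is defined over $K_0\cap{}^*\mathbb Q$, which equals $F$ by the rational root theorem. Let $\varphi_1$ be the polynomial part of $\varphi$, and let $w$ be a moderate common denominator of its coefficients. Then $w(\varphi-\varphi_1)(k)$ is a negligible hyperinteger, so it is zero. Hence $\varphi=\varphi_1$.
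\qed

\section{Restrictions on branched graphs}\label{sec:ineq}
The next lemma is an analogue of Terwilliger's inequality for quadrangles \cite{Ter85}. It rests on the pentagonal inequality for cuts \cite{DL}. Logarithmic diameter bounds under other hypotheses were obtained by Chen \cite{Chen}.

\begin{lemma}\label{pent}
Let $\Gamma$ be a branched distance-regular graph with $D\geq3$, and put $g_j=2a_j+5c_j$.
\begin{enumerate}
\item $b\geq8/7$.
\item For $1\leq j<D$ we have $g_{j+1}\geq g_j+a_j+g_1$. If moreover $b_j\geq\frac56k$, then $g_{j+1}\geq\frac{13}{12}g_j$.
\item $D\leq C_0\log\kappa$ for an absolute constant $C_0$.
\end{enumerate}
\end{lemma}
\pf Choose $x\not\sim y$ with distinct common neighbours $z,w,w'$ such that $z\not\sim w$ and $z\not\sim w'$.

(1): The vector $\bar x+\bar y-\bar z-\frac12(\bar w+\bar w')$ has non-negative squared norm. This gives $2(1-u_2)\leq\frac{15}4(1-u_1)$, while $1-u_2=(1+1/b)(1-u_1)$.

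(2): Let $X=\{x,y\}$ and $Z=\{z,w,w'\}$. A vertex $p$ \emph{separates} a pair if exactly one member of the pair is within distance $j$ of $p$. Let $m$ and $n$ be the numbers of vertices of $X$ and of $Z$ within distance $j$ of $p$. The number of separated pairs between $X$ and $Z$, minus the number of separated pairs inside $X$ or inside $Z$, is
\[
\Phi(p)=(m-n)(m-n+1)\geq0.
\]
We have $\Phi(p)=2$ in three disjoint situations: when $\{d(p,x),d(p,y)\}$ is $\{j,j+2\}$, when it is $\{j-1,j+1\}$, and when $p$ lies in $E=\Gamma_{j-1}(z)\cap\Gamma_{j+1}(w)\cap\Gamma_{j+1}(w')$.

Put $\omega=k_jb_j/(kb_1)$, $\pi=a_j+a_{j+1}-a_1$ and $h=b_1-b_{j+1}-c_j$. Then
\[
p^1_{j,j+1}=\omega b_1,\quad p^2_{j,j+2}=\omega b_{j+1},\quad p^2_{j-1,j+1}=\omega c_j,\quad p^2_{j,j+1}=\omega\pi\geq0.
\]
So an edge is separated by $2\omega b_1$ vertices, and a pair at distance $2$ by $2\omega(b_{j+1}+c_j+\pi)$ vertices. Summing $\Phi(p)$ over all $p$ gives $12h\geq8\pi+2|E|/\omega$ if $w\not\sim w'$, and $10h\geq6\pi+2|E|/\omega$ if $w\sim w'$. In both cases
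\[
g_{j+1}-g_j-a_j-g_1=5h-3\pi\geq\tfrac56|E|/\omega.
\]
If $b_j\geq\frac56k$, then $\omega c_j=k_{j-1}b_{j-1}b_j/(kb_1)\geq\frac23k_{j-1}$. Hence $|E|\geq2\omega c_j-k_{j-1}\geq\frac12\omega c_j$, and (2) follows.

(3): We have $2(a_1+1)\leq g_1$ and $3g_1\leq g_D\leq5k$, so $\kappa\geq6/5$. By (2), only $O(\log\kappa)$ indices $j<D$ have $b_j\geq\frac56k$, and at most $60$ have $a_j\geq k/12$. So we may assume that $c_e>k/12$ for some $e=O(\log\kappa)$. Let $e\leq i\leq D-e$. As $g_{i+1}>g_i$, we have $c_{i+1}>c_i$ or $b_i>b_{i+1}$. By Lemma~\ref{known}(1), $c_j-b_j$ grows by more than $k/12$ between $j=i-e$ and $j=i+e$. Since $|c_j-b_j|\leq k$, we get $D\leq48e$.
\qed

\section{Bounds on $c_j$ and on the multiplicity of $\theta_1$}\label{sec:bounds}
In this section $\Gamma$ is a sequence of distance-regular graphs with $D\geq3$ for which $\kappa$ is not moderate. Then $b_1/k\approx1$, and $\lambda\approx1/b$ is a unit. The covering by cliques in the next proof is of Bose--Laskar type \cite{BL}.

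\begin{lemma}\label{local}
For every $j\in\mathbb N$ the following hold.
\begin{enumerate}
\item $u_j(\theta)\approx(\theta/k)^j$ for every eigenvalue $\theta$.
\item If $d(y,w)=j$, then the cocliques in $\Gamma(w)\setminus\Gamma_{j+1}(y)$ have moderate order. Moreover $b_j/k\approx1$, and so $D>j$.
\item $c_j$ is moderate.
\end{enumerate}
\end{lemma}
\pf We prove (1) and (2) by induction, the case $j=0$ being trivial. If (2) holds below $j$, then the recurrence for $u(\theta)$ gives (1). In particular, $u_j$ is a positive unit.

Put $\delta=1-\lambda$, so that $\|\bar x-\bar y\|^2\leq2\delta\,d(x,y)^2$ for all $x,y$. Note that $u_2=\lambda-\delta/b\leq\lambda^2$. For a coclique $W$ as in (2), the vector $\mathbf v=\sum_{z\in W}(\bar z-\lambda\bar w)$ satisfies
\[
\|\mathbf v\|^2\leq2\delta|W|,\qquad\langle\mathbf v,\bar y-\bar w\rangle\geq\delta u_j|W|.
\]
Hence $|W|\leq4j^2/u_j^2$. Taking $W$ maximal gives $k-b_j\leq|W|(a_1+1)$, which proves (2).

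(3): Suppose that a vertex $x$ outside a clique has $n$ neighbours $z_i$ and $n$ non-neighbours $z_i'$ in it. The vector $\sum_i(\bar z_i-\bar z_i')$ has squared norm $2n\delta$, and its inner product with $\bar x-\bar z_1'$ is at least $n\delta/b$. Hence $n\leq16b^2$.

Let $j\geq2$, and let $h$ be a moderate bound for the cocliques in (2) at all distances up to $j$. For $d(y,w)=j-1$ put $A=\Gamma(w)\cap\Gamma_{j-1}(y)$ and $A^+=\Gamma(w)\cap\Gamma_j(y)$. Take a largest coclique $W$ in $A$. Each $z\in W$, together with the vertices of $A$ whose only neighbour in $W$ is $z$, forms a clique $C_z$. The cliques $C_z$ of order at least $2c_2$ cover all but at most $3h^2c_2$ vertices of $A$.

We count the edges between $A$ and $A^+$. At most $3h^2c_2a_1$ of them meet an uncovered vertex of $A$. At most $ha_1c_j$ of them meet a vertex of $A^+$ having a neighbour in $W$. Any other vertex of $A^+$ has at most $c_2$ neighbours in $C_z$, and hence at most $16b^2$ if $|C_z|\geq2c_2$. So a vertex of $A^+$ has on average at most $4h^2a_1c_j/b_{j-1}+16hb^2$ neighbours in $A$.

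On the other hand, for $x\in\Gamma_j(y)$ the graph on $\Gamma(x)\cap\Gamma_{j-1}(y)$ has average valency at least $c_j/h-1$, by Tur\'an's theorem. Averaging over the edges $wx$ between $\Gamma_{j-1}(y)$ and $\Gamma_j(y)$ gives
\[
c_j/h-1\leq4h^2a_1c_j/b_{j-1}+16hb^2.
\]
As $a_1/b_{j-1}$ is negligible, $c_j$ is moderate.
\qed

The following lemma is needed only for Theorem~\ref{bounded}.

\begin{lemma}\label{seven}
If $b$ is bounded and $c_2\geq7$, then $\Gamma$ is branched.
\end{lemma}
\pf Suppose not. Then two non-adjacent vertices of a local graph have a common neighbour in it. So $b_1\leq a_1^2$, and $a_1$ is unbounded, while $c_2$ is bounded. The covering above, for $j=2$, yields a maximal clique $Z$ with $a_1/|Z|$ bounded. For $p\notin Z$ put $T_p=\Gamma(p)\cap Z$, so that $|T_p|\leq c_2$. For adjacent $p,w\notin Z$,
\begin{equation}\label{trace}
T_w\not\subseteq T_p\quad\Longrightarrow\quad|T_p\setminus T_w|\leq1,
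\end{equation}
because $w$ and $T_p$ lie in the $\mu$-graph of $p$ and a vertex of $T_w\setminus T_p$.

Let $n_t$ count the vertices $p$ with $|T_p|=t$. As $\sum_ttn_t=|Z|(k-|Z|+1)$, there is a largest $t\geq1$ for which $n_t/(k|Z|)$ is not negligible. Suppose that $t\leq3$, and let $|T_p|=t$ and $z\in Z\setminus T_p$. Then $p$ and $z$ have $c_2-t>t$ common neighbours outside $Z$, and each vertex of $T_p$ is non-adjacent to at most one of them. So one of them, $w$, has $T_w\supseteq T_p\cup\{z\}$. A given $w$ arises from at most $c_2^2a_1$ pairs $(p,z)$. Thus $n_t(|Z|-t)\leq c_2^2a_1\sum_{t'>t}n_{t'}$, contrary to the choice of $t$. Hence $t\geq4$.

For $x\in Z$, let $P$ and $P^+$ consist of the $p\in\Gamma(x)\setminus Z$ with $|T_p|=t$ and $|T_p|>t$, respectively. By averaging, choose $x$ such that $|P^+|/k$ is negligible and $|P|/k$ is not. Each vertex of $Z\setminus\{x\}$ has $a'=a_1-|Z|+2$ neighbours in $\Gamma(x)\setminus Z$. As $(|Z|-1)a'\leq c_2k$, the ratio $a'^2/k$ is bounded.

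Count the paths $p\sim w\sim p'$ in $\Gamma(x)$ with $p,p'\in P$ and $T_p\cap T_{p'}=\{x\}$. By \eqref{trace}, such $p,p'$ are non-adjacent, so there are at least $|P|(|P|-ta_1)$ paths. In each path $w\notin Z$. If $T_w\neq\{x\}$, then two applications of \eqref{trace} show that $T_w$ misses at most one vertex of each of $T_p$ and $T_{p'}$. So $|T_w|\geq2t-3>t$, and $w$ is the middle of at most $(c_2a')^2$ paths. If $T_w=\{x\}$, take a maximal coclique $W$ in $P\cap\Gamma(w)$. Its order is bounded, by Lemma~\ref{local}(2). By \eqref{trace}, every vertex of $P\cap\Gamma(w)$ has a neighbour in $\bigcup_{p\in W}T_p\setminus\{x\}$, so $|P\cap\Gamma(w)|\leq|W|tc_2$. Altogether there are $O(k|P^+|+k)$ paths, a contradiction.
\qed

\begin{proposition}\label{mult}
If $\Gamma$ is branched and satisfies \eqref{hyp}, then $m(\theta_1)\leq k^{7+13C}$.
\end{proposition}
\pf We work in a single graph of the sequence. Let $e\leq D$ be the least index with $a_e>\lambda k/4$ or $c_e>\lambda^2k/50$. By induction, $b_ju_{j+1}=(\lambda k-a_j)u_j-c_ju_{j-1}$ gives $u_{j+1}\geq\lambda u_j/2$ for $j<e$. Hence $u_e\geq(\lambda/2)^D$.

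Suppose that $e+8\leq D$ and $c_{e+8}\leq\lambda^2k/50$. Then $a_e>\lambda k/4$, and Lemma~\ref{pent}(2) gives $a_{j+1}\geq\frac32a_j-\lambda k/20\geq1.3\,a_j$ for $e\leq j<e+8$. So $a_{e+6}$ and $a_{e+8}$ both exceed $\theta_1$. This contradicts interlacing, since they form a diagonal principal submatrix of the symmetrized matrix $L$.

It follows that $k_j\leq k^7(50\lambda^{-2})^Dk_e$ for $j\geq e$. The same bound holds for $j<e$, where $b_j\geq k/2$. Therefore
\[
m(\theta_1)\leq\frac{v}{k_eu_e^2}\leq k^7(400\lambda^{-4})^D\leq k^7(b+2)^{13D}\leq k^{7+13C}.
\]
\qed

\section{Eigenvalues of polynomial multiplicity}\label{sec:alg}
In this section and the next, $\Gamma$ is a sequence of branched graphs satisfying \eqref{hyp}, with $C$ fixed and $D\to\infty$. Then $\kappa$ is not moderate, so Section~\ref{sec:bounds} applies.

We view standard sequences as elements of the ring $K^{\mathbb N}$. Let $V_n$ be the span of the $u(\theta)$ with $m(\theta)\leq k^n$. The next lemma combines the rank argument behind the absolute bound \cite[Theorem~2.3.3]{bcn} with a local lower bound on multiplicities, in the spirit of \cite{God}.

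\begin{lemma}\label{growth}
We have $\dim V_n\leq2n+2$, $LV_n\subseteq V_n$ and $V_nV_{n'}\subseteq V_{n+n'}$.
\end{lemma}
\pf Suppose that $2n+3$ eigenvalues have multiplicity at most $k^n$. Since $u_j(\theta)$ has degree $j$ in $\theta$, some linear combination of their primitive idempotents has entries $1,0,\dots,0$ at distances $0,1,\dots,2n+2$. It restricts to the identity matrix on $\Gamma_{n+1}(x)$, so $k_{n+1}\leq(2n+3)k^n$. But $k_{n+1}/k^{n+1}$ is a unit by Lemma~\ref{local}, a contradiction.

The second claim is clear. For the third, the entrywise product of primitive idempotents of ranks at most $k^n$ and $k^{n'}$ has rank at most $k^{n+n'}$. So its expansion involves no primitive idempotent of larger rank.
\qed

Thus $R=\bigcup_nV_n$ is a $K$-algebra, and $u\in R$ by Proposition~\ref{mult}. Each $f\in R$ is a unique linear combination of standard sequences. So it extends to all hyperintegers $0\leq j\leq D$, compatibly with products and with $L$. We use repeatedly that
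\begin{equation}\label{finite}
f,\ Lf,\ L^2f,\dots\ \text{span a finite-dimensional space for every }f\in R.
\end{equation}
In particular, no non-zero $f\in R$ has finite support. So $R$ embeds in the ring of sequences modulo those of finite support, and for now we work in this ring. There the shift $(\sigma f)_j=f_{j+1}$ is an automorphism. With $\sa=(a_j)$, $\sbb=(b_j)$ and $\scc=(c_j)$, we have
\[
L=k+\sbb(\sigma-1)+\scc(\sigma^{-1}-1).
\]
The terms of $u$ are distinct, so this ring contains the field $K(u)$. Put
\[
\cK=K(u)R,\qquad\delta_\pm=\sigma^{\pm1}u-u,\qquad\widehat\cK=\cK[\delta_+].
\]

\begin{lemma}\label{curve}
There are an integer $N\geq1$ and a unit $q$ with the following properties. Let $t=(q^{-j})_j$, and let $\cP$ be the algebra of sequences of period $N$.
\begin{enumerate}
\item $\widehat\cK$ consists of the sequences that are rational functions of $t$ on each residue class modulo $N$. It contains $\sbb$ and $\scc$, and $R\subseteq\cP[t,t^{-1}]$.
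\item If $\xi$ is moderate, then $|\xi|<|q|^j$ for all large $j\in\mathbb N$.
\end{enumerate}
\end{lemma}
\pf Let $u\in V_a$. If $f_1,\dots,f_l\in V_n$ are independent over $K(u)$, then the products $u^if_h$ with $i\leq p$ show that $l(p+1)\leq2(n+ap)+2$ for all $p$. So $\cK$ has finite dimension over $K(u)$. In such an algebra, every element without zero terms is invertible.

For $n\geq1$ the sequence $S_n=\sbb\delta_+^n+\scc\delta_-^n=\sum_i\binom ni(-u)^{n-i}L(u^i)$ lies in $R$. We have
\[
S_{n+2}=(\delta_++\delta_-)S_{n+1}-\delta_+\delta_-S_n,\qquad S_1S_3-S_2^2=\sbb\scc\,\delta_+\delta_-(\delta_+-\delta_-)^2.
\]
The last sequence is invertible, so $\delta_++\delta_-$ and $\delta_+\delta_-$ lie in $\cK$. Hence $\widehat\cK=\cK[\delta_-]$ also has finite dimension over $K(u)$. Solving the equations for $S_1$ and $S_2$ gives $\sbb,\scc\in\widehat\cK$. For $f\in R$, the equations
\begin{equation}\label{shift}
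Lf-\sa f=\sbb\,\sigma f+\scc\,\sigma^{-1}f,\qquad L(uf)-uLf=\sbb\delta_+\sigma f+\scc\delta_-\sigma^{-1}f
\end{equation}
give $\sigma^{\pm1}f\in\widehat\cK$. Since $\sigma\delta_-=-\delta_+$, the shift is an automorphism of $\widehat\cK$.

The algebra $\widehat\cK$ is reduced, so it is a product of $N$ function fields in one variable over $K$, for some $N$. The only idempotents fixed by $\sigma$ are $0$ and $1$. So $\sigma$ permutes the factors cyclically, and they correspond to the residue classes modulo $N$. For a place $P$ of a factor, define the place $P+1$ by $\operatorname{ord}_{P+1}f=\operatorname{ord}_P\sigma f$.

We claim that every pole of an element $f\in V_n$ has a finite orbit. Otherwise $f$ has a pole $P$ such that $P-1,P-2,\dots$ are not poles. Fix $l>2n$, and expand $L^i$ in the shifts $\sigma^{-i},\dots,\sigma^i$. The coefficient of $\sigma^i$ is invertible. So for $i\leq l$ and all $p\geq p_0$, say, the order of $L^i(f^p)$ at $P-i$ is $p\operatorname{ord}_Pf$ plus a number independent of $p$. For $i'<i$, the order of $L^{i'}(f^p)$ at $P-i$ is bounded below independently of $p$. After increasing $p_0$, the elements $L^i(f^p)$ with $i\leq l$ and $p_0\leq p\leq p_1$ are therefore linearly independent. They lie in $V_{np_1}$, which contradicts Lemma~\ref{growth} for large $p_1$.

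On each factor, $u$ has a pole and $\sigma^N$ has infinite order. By the claim, a power of $\sigma^N$ fixes a place. On a curve of positive genus, the automorphisms fixing a point form a finite group. So each factor is a field $K(t)$, and we may assume that $\sigma^Nt=t+1$ or $\sigma^Nt=Qt$, where $Q$ is not a root of unity. The factors are shifts of one another, so the same alternative holds for all of them.

In the first case, the claim shows that $u$ is a polynomial in $t$ on each class. So $(\sigma^N-1)^nu=0$ for some $n$. As $u_j\approx\lambda^j$, this gives $\lambda^N\approx1$, whereas $0<\lambda<7/8$ by Lemma~\ref{pent}(1).

So the second case holds. Choosing $q$ with $q^{-N}=Q$ gives (1). Now $u$ is annihilated by a finite product of operators $(\sigma^N-Q^d)/\max(1,|Q^d|)$. Hence $\lambda^N\approx Q^d$ for some $d\neq0$. Replacing $t$ by $1/t$ if necessary, we may assume $d>0$. Then $q$ is a unit, and (2) follows from $1/\lambda>b\geq8/7$.
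\qed

\begin{lemma}\label{cstd}
We have $q\in K_0$. On each class, $\scc$ is a rational function of $t$ over $K_0$ with a pole at $t=0$. The order of this pole is the same on all classes.
\end{lemma}
\pf By Lemma~\ref{known}(2), $\scc$ is non-constant on each class. Write $c_{Nn}=\varphi(Q^n)$ for large $n$. If $Q\notin K_0$, then some automorphism $\iota$ of $K$ over $K_0$ sends $Q$ to $Q+1$. It fixes each $c_j$ by Lemma~\ref{local}(3), so $\varphi(Q^n)=\varphi^\iota((Q+1)^n)$. This is impossible: $Q$ and $Q+1$ are multiplicatively independent, so their sequences of powers are algebraically independent. Hence $q\in K_0$, and by interpolation $\scc$ is defined over $K_0$.

If $\scc$ were regular at $t=0$ on a class, then by Lemma~\ref{curve}(2) the hyperintegers $c_j$ on that class would eventually be less than $1/2$ away from a fixed number. They would then be constant, which is false. The pole orders agree because $c_j\leq c_{j+1}$.
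\qed

\begin{lemma}\label{birational}
$\widehat\cK=\cK$.
\end{lemma}
\pf Otherwise two distinct $K$-algebra homomorphisms $\pi,\pi'$ from $\widehat\cK$ to a field agree on $\cK$. Then $\pi(\delta_\pm)=\pi'(\delta_\mp)$. By the symmetry of the equations for $S_1,S_2$ and of \eqref{shift}, we get $\pi(\sbb)=\pi'(\scc)$, and $\pi\sigma=\pi'\sigma^{-1}$ on $\cK$. Also $\pi\sigma(\delta_-)=\pi'\sigma^{-1}(\delta_+)$. So $(\pi\sigma,\pi'\sigma^{-1})$ is a pair of the same kind, and $\pi(\sigma^n\sbb)=\pi'(\sigma^{-n}\scc)$ for all $n\geq0$.

Let $\psi(t)$ represent $\sbb$ on the class through which $\pi$ factors, and let $\varphi(t)$ represent $\scc$ on that of $\pi'$. Then $\psi(Q^n\pi(t))=\varphi(Q^{-n}\pi'(t))$ for all $n\geq0$. Hence $\psi(t)=\varphi(\xi/t)$ for some $\xi\neq0$, and $\xi\in K$ because $\varphi$ is non-constant. Thus $b_j=\varphi(\xi q^j)$ for large $j$ in one class.

If $\xi$ is a unit, then $\xi q^j$ is congruent to a pole of $\varphi$ for only finitely many $j$, so some $b_j$ is moderate. Otherwise $\xi q^j$ or its inverse is negligible. Expanding $\varphi$ at $0$ or $\infty$, we find that $b_j$ is moderate or $b_{j+N}/b_j\approx q^d$ with $d\neq0$. Each of these contradicts $b_j/k\approx1$.
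\qed

We next consider the two \emph{ends} $t=0$ and $t=\infty$. At an end, let $z$ be the local parameter $t$ or $1/t$, so that $\sigma z=\rho z$ with $\rho=q^{\mp1}$. Let $e$ be the largest pole order of $\sbb$ or $\scc$ there, over all classes, and suppose that $e\geq1$. Let $\beta,\gamma\in\cP$ be the coefficients of $z^{-e}$ in $\sbb$ and $\scc$. For $w\in\cP$ we have
\[
L(wz^d+\cdots)=(M_dw)z^{d-e}+\cdots,\qquad M_d=\beta(\rho^d\sigma-1)+\gamma(\rho^{-d}\sigma^{-1}-1).
\]
In the expansion of $\det M_d$, only the two full cycles depend on $d$. As $M_01=0$, we obtain
\begin{equation}\label{det}
\det M_d=\pm(\zeta-1)\Bigl(\prod_{i=0}^{N-1}\beta_i-\zeta^{-1}\prod_{i=0}^{N-1}\gamma_i\Bigr),\qquad\zeta=\rho^{dN}.
\end{equation}

\begin{lemma}\label{ends}
Suppose that $e\geq1$ and that $\gamma$ is zero or invertible. Then $\beta$ or $\gamma$ is invertible, $\sum_{d\in\mathbb Z}\dim\ker M_d\leq2$, and no element of $R$ has a pole at this end.
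\end{lemma}
\pf If neither is invertible, then $\gamma=0$ and $\beta_i\neq0=\beta_{i+1}$ for some $i$. Each $M_d$ then preserves the condition $w_i\neq0=w_{i+1}$. By Lemma~\ref{birational}, some non-zero $f\in R$ is supported on the class of $i$. The pole orders of the $L^nf$ are unbounded, contrary to \eqref{finite}.

So \eqref{det} is a non-zero function of $\zeta$ with at most two roots, counted with multiplicity. The nullity of $M_d$ is at most the multiplicity of the corresponding root, which gives the second claim. If $f\in R$ had a pole at this end, then for large $p$ each application of $L$ to $f^p$ would raise the pole order by $e$. This again contradicts \eqref{finite}.
\qed

\begin{proposition}\label{structure}
Put $T=1/t=(q^j)_j$, and let $e,\beta,\gamma,M_d$ refer to the end $t=0$.
\begin{enumerate}
\item $t^{d_0}\cP[t]\subseteq R\subseteq\cP[t]$ for some $d_0$.
\item $\sbb,\scc\in\cP[T]$ and $1\leq Ne\leq2$. If $Ne=2$, then $\prod\beta_i$ and $\prod\gamma_i$ are non-zero elements of $K_0$.
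\item These expressions for $\sbb$, $\scc$ and the elements of $R$ are valid for all $0\leq j\leq D$.
\item Let $\sa^0,\sbb^0,\scc^0\in\cP$ be the constant terms, and let $L_d=q^{-d}\sbb^0\sigma+\sa^0+q^d\scc^0\sigma^{-1}$ act on $\cP$. Then $L_d/k\approx q^{-d}\sigma$, and for $d\geq d_0$ the eigenvalues of $L_d$ are eigenvalues of $\Gamma$. Moreover, $q$ is real and $\lambda\approx|q|^{-\deg u}$.
\end{enumerate}
\end{proposition}
\pf Vandermonde determinants in distinct powers of $Q$ are units. So if an element of $\cP[t,t^{-1}]$ has negligible values, then it has negligible coefficients. In particular $\sigma u\approx\lambda u$ coefficientwise, and on each class $u$ is congruent to a monomial with a unit coefficient.

(1): Lemmas~\ref{cstd} and~\ref{ends} give $R\subseteq\cP[t]$. The ring $\cP[t]$ is a finite $K[u]$-module inside $K(u)R$. So $R$ is finitely generated, and the largest ideal $J$ of $\cP[t]$ contained in $R$ has finitely many zeros. Suppose that it has a zero with $t\neq0$. Let $P$ and $P'$ be the first and last zeros of $J$ on the orbit of this zero.

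We claim that $\scc(P)=0$. Suppose not, and let $g\in\cP[t]$ vanish to at least the order of $J$ at every zero of $J$ except $P$. By the Chinese remainder theorem, choose $f\in J$ that agrees with $\sigma(g/\scc)$ to high order at $P-1$, and vanishes to high order at all other places $P''$ and $P''\pm1$ with $P''$ a zero of $J$. Since $P-1$ and $P-2$ are not zeros of $J$, we get $Lf-g\in J$. So $g\in R$. These $g$ form an ideal larger than $J$, a contradiction. In the same way, $\sbb(P')=0$.

By Lemma~\ref{cstd}, the $t$-coordinate of $P$ lies in $K_0$, and hence so does that of $P'$. So $u(P')$ and $\delta_-(P')$ are units. Evaluating $\sbb\delta_++\scc\delta_-=(\lambda-1)ku$ at $P'$ shows that $\scc(P')$ is $k$ times a unit. This is impossible, as $\scc(P')\in K_0$. So (1) holds.

(2): Let $P$ be a place with $t\neq0,\infty$. By (1), some $f\in R$ is non-zero at $P+1$ and vanishes to high order at $P$ and $P-1$. As $Lf$ is regular at $P$, so is $\sbb$. The same argument applies to $\scc$, and so $\sbb,\scc\in\cP[t,t^{-1}]$.

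Let $I_i$ be the set of exponents of $t$ in $\scc$ on the class of $i$. It contains a negative number. An automorphism $\iota$ of $K_0$ over $F$ fixes all $c_j$, so it permutes $\{Q^d\mid d\in I_i\}$. Hence $|\iota(Q)|=|Q|^{\pm1}$. If the minus sign occurs for some $\iota$, then $I_i=-I_i$ for all $i$, and $\scc$ has the same pole order at $\infty$ on all classes.

Otherwise $Q^d\in F$ for all $d\in I_i$. Suppose that $I_i$ contains some $d>0$. We can remove all other terms by operators $y\sigma^N-y'$, where $y,y'$ are moderate hyperintegers. This leaves a sequence of hyperintegers $\xi q^{-dj}$ with $\xi$ a unit, contrary to Lemma~\ref{curve}(2). So $\scc$ has no pole at $\infty$.

In both cases, Lemma~\ref{ends} would apply at $\infty$ if $\sbb$ or $\scc$ had a pole there. Since $u$ has a pole at $\infty$, we conclude that $\sbb,\scc\in\cP[T]$.

Let $W_d$ be the space of coefficients of $t^d$ in $R\cap t^d\cP[t]$. Then $W_d=\cP$ for $d\geq d_0$, $W_d=0$ for $d<0$, and $M_dW_d\subseteq W_{d-e}$. Therefore
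\[
Ne=\sum_d(\dim W_d-\dim W_{d-e})\leq\sum_d\dim\ker M_d\leq2.
\]
If equality holds, then \eqref{det} gives $\prod\beta_i=q^{dN}\prod\gamma_i\neq0$ for some $d$.

(3): Consider the characters $\chi_j(f)=f_j$ of $R$. Let $\chi_j'$ be evaluation of the polynomial $f$ at the place $P_j$ given by the class of $j$ and $t=q^{-j}$. The $\chi_j$ are distinct, and so are the $\chi_j'$. As $R$ is finitely generated, $\chi_j=\chi_j'$ for all large $j\in\mathbb N$. Whenever $\chi_j=\chi'_j$, applying this character to $Lf$ gives
\[
c_j\chi_{j-1}+a_j\chi_j+b_j\chi_{j+1}=\scc(P_j)\chi'_{j-1}+\sa(P_j)\chi'_j+\sbb(P_j)\chi'_{j+1}.
\]
Distinct characters are linearly independent. So agreement at two consecutive indices spreads in both directions, and the coefficients agree too, also at $j=0$ and $j=D$. The equation $\chi_j=\chi_j'$ involves only finitely many generators. Hence the induction is valid for hyperintegers $j$ as well.

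(4): The coefficients of $\sa/k$ and $\scc/k$ are negligible, so $L_d/k\approx q^{-d}\sigma$. By (2), $L$ does not raise degrees in $t$, and it acts on leading coefficients of degree $d$ as $L_d$. This gives the statements on the eigenvalues and on $\lambda$. The eigenvalues of $\Gamma$ are real, so $q^{-d}\approx\bar q^{\,-d}$ for all $d\geq d_0$. Thus $q-\bar q$ is a negligible element of $K_0$, and is zero.
\qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}
Suppose that the theorem fails for some $C$, and let $\Gamma$ be a sequence of counterexamples with $D\to\infty$. We use the notation of Proposition~\ref{structure}. Put $\av f=v^{-1}\sum_{j=0}^Dk_jf_j$. For $f=(\chi^j)_j$ with $\chi\neq0$,
\begin{equation}\label{moment}
(L-k)f=(\chi-1)(\sbb-\chi^{-1}\scc)f,\qquad\av{(\sbb-\chi^{-1}\scc)f}=0,
\end{equation}
where the second equation follows from $k_jb_j=k_{j+1}c_{j+1}$. If $u$ is a linear combination of $1$ and $f$, then it is proportional to $f-\av f$, and so
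\begin{equation}\label{m}
m(\theta_1)=\frac{(1-\av f)^2}{\av{f^2}-\av f^2}.
\end{equation}

\subsection{The case $N=1$}
If $e=1$, or if $e=2$ and $\beta=q\gamma$, then $\Gamma$ has classical parameters. So
\[
\sbb=\beta T^2+\beta'T+\sbb^0,\qquad\scc=\gamma T^2+\gamma'T+\scc^0,
\]
where $\beta,\gamma\in K_0\setminus\{0\}$ and $\beta\neq q\gamma$. No $f\in R$ has a linear term in $t$, since $Lf$ would then have a pole at $t=0$.

In \eqref{PF} we have $\Theta_j(q^{-2})=L_2+(1-q^{-1})(q^2\gamma'-\beta')q^j$. Since $c_D\leq k$, the ratio $q^{2D}/k$ is moderate. So if $\beta'$ is moderate, the last term divided by $k$ is negligible for all $j<D$. If $\beta'$ is not moderate, then $b_0\geq b_1\geq b_2$ forces $q>1$ and $\beta'<0$, and the last term is positive. In both cases $\lambda\geq q^{-2}$ up to a negligible error, so $\deg u\leq2$. Thus $u$ is a combination of $1$ and $t^2$, and $b=q^2$.

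As $Lt^2$ has no linear term, $\beta'=q^2\gamma'$. If $\gamma'=0$, then $\Gamma$ has classical parameters with base $q^2$. So $\gamma'\neq0$, and $Lt^4\in R$ gives $t^3\in R$. As $Lt^3$ has no linear term, $\beta=q^3\gamma$. Hence $\sbb-q\,\sigma\scc$ is constant. In particular, $q=(b_1-b_0)/(c_2-1)$ is a negative element of ${}^*\mathbb Q$.

Write $\scc=\gamma(T-1)(T-\xi)$, where $\xi\neq-1$, and $\sbb^0/\gamma=q^3\xi+q^2(q-1)y$. Then $y$ is a polynomial of degree $1$ in $k$ over $K_0$. Taking $\chi=q^{-2},q^{-3},q^{-4}$ in \eqref{moment} gives
\begin{gather*}
(y+\xi)\av{t^2}=-1,\qquad y\av{t^3}=-(1+\xi)\av{t^2},\\
(y-q\xi)\av{t^4}=q\av{t^2}-(q+1)(1+\xi)\av{t^3}.
\end{gather*}
By \eqref{m},
\[
m(\theta_1)=-\frac{y(y+1+\xi)(y-q\xi)}{(q+1)(y+\xi+\xi^2)}.
\]
By Lemma~\ref{runge} the denominator cancels, so $\xi\in\{0,1,-1-q\}$. Now $c_j=[j](q^j-\xi)/(q-\xi)$. For $j=2$ this is a monic equation for $q$ over ${}^*\mathbb Z$, so $q$ is a hyperinteger and $q\leq-2$. If $\xi=-1-q$, then $2q+1$ divides $(q+1)(q^2+q+1)$, and hence divides $3$. This gives $q=-2$ and $\xi=1$. So $\xi\in\{0,1\}$ and $\Gamma$ is exceptional, a contradiction.

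\subsection{The case $N=2$}
Here $\sbb=\beta T+\sbb^0$ and $\scc=\gamma T+\scc^0$, with coefficients of period $2$. Replacing $q$ by $-q$ if necessary, we assume $q>1$. Then $\gamma_0,\gamma_1>0$. We shall show that all four coefficients are constant. Then $\Gamma$ has classical parameters, which is the required contradiction.

The product $(b_0-b_2)(b_1-b_3)=q(q^2-1)^2\beta_0\beta_1$ of two hyperintegers is non-zero and moderate. So $k-b_j$ is moderate for $j\leq3$, and $\sbb-k$ has its coefficients in $K_0$.

For a unit $\chi>0$, we have $\Theta_j(\chi)=k\chi+h_j(\chi)q^j$ up to a moderate term, where $h_j$ is a Laurent polynomial over $K_0$ depending only on the parity of $j$. Explicitly,
\[
h_j(q^{-2})=(\beta_{j-1}/q-\beta_j)+q^2(\gamma_j-\gamma_{j-1}/q).
\]
The two brackets are the coefficients of $q^j$ in $b_{j-1}-b_j$ and $c_j-c_{j-1}$, so they are non-negative. They are not both zero, since $g_j-g_{j-1}\geq g_{j-1}/12$ for $2\leq j\in\mathbb N$ by Lemma~\ref{pent}(2). So $h_0$ and $h_1$ are still positive at $\chi=q^{-2}+\eta$, for a small positive unit $\eta$. By \eqref{PF} and Proposition~\ref{structure}(4), $\deg u=1$. Hence $u=u^0+wt$ with $u^0,w\in\cP$ and $w\approx1$.

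Suppose that $M_0=0$. Then $\beta+\gamma=0$, so $\sa$ has period $2$ and $a_2=a_0=0$. A common neighbour of the two middle vertices of a geodesic of length $3$ would now be adjacent to both of its ends. So $a_1=0$ and $\Gamma$ is bipartite, which is excluded. Therefore $\ker M_0$ consists of the constant sequences, and it contains the coefficient of $t^0$ of every element of $R$. Put $\epsilon=((-1)^j)_j$.

\medskip\noindent
{\bf Case 1: the image of $M_1$ contains a non-constant sequence.} The preimage of the constants under $M_1$ is then a line defined over $K_0$. It contains the coefficient of $t$ of every element of $R$. As it contains $w\approx1$, it consists of the constants. So $u$ is a combination of $1$ and $t$.

Apply \eqref{moment} to $t$ and $t^2$, which lie in $R$. We find that $\beta-q\gamma$, $\sbb^0-q\scc^0$ and $\beta-q^2\gamma$ are constant. So $\beta$ and $\gamma$ are constant, and we may write $\scc^0=\xi+\eta\epsilon$ and $\sbb^0=q(y+\eta\epsilon)$. Here $\gamma+\xi+\eta=c_0=0$.

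Suppose that $\eta\neq0$. Then $Lt^2\in R$ gives $\epsilon t^2\in R$, and the linear term of $L(\epsilon t^2)$ gives $\beta=-q^2\gamma$. Taking $\chi=q^{-1},q^{-2},-q^{-2}$ in \eqref{moment}, we get
\begin{gather*}
(y-\xi)\av t=(q+1)\gamma,\qquad(y-q\xi)\av{t^2}-(q-1)\eta\av{\epsilon t^2}=2q\gamma\av t,\\
(y+q\xi)\av{\epsilon t^2}+(q+1)\eta\av{t^2}=0.
\end{gather*}
By \eqref{m},
\[
m(\theta_1)=\frac{\bigl(y+q\xi+(q+1)\eta\bigr)\bigl(y^2-q^2\xi^2+(q^2-1)\eta^2\bigr)}{(q^2-1)\gamma^2\bigl(y+q\xi-(q+1)\eta\bigr)}.
\]
By Lemma~\ref{runge}, the quadratic factor vanishes at $y=(q+1)\eta-q\xi$. This means $\eta=\xi$. From $c_1=1$ we then get $c_2=q-1/q$ and $c_3=q^2$. So $c_2^2=c_3-2+1/c_3$, which is absurd. Hence $\eta=0$, as required.

\medskip\noindent
{\bf Case 2: the image of $M_1$ consists of constants.} Equating the two rows of $M_1$ gives $\beta=-q\,\sigma\gamma$. So $b_j+c_{j+1}$ equals $k+1$ for even $j$, and $k'=b_1+c_2$ for odd $j$.

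Let $X$ be the projection that replaces both $f_j$ and $f_{j+1}$ by $(c_{j+1}f_j+b_jf_{j+1})/(b_j+c_{j+1})$ for each even $j<D$, and leaves unpaired entries alone. Define $Y$ in the same way for odd $j$. Then
\[
2L-(a_1-c_2)=(k+1)(2X-1)+k'(2Y-1).
\]
As $2X-1$ and $2Y-1$ are involutions, $Y$ commutes with the square of this operator.

Let $d\geq d_0$ be even, and let $\theta_\pm$ be the eigenvalues of $L_d$. We have $\theta_\pm/k\approx\pm q^{-d}$ and $\theta_++\theta_-=\sa^0_0+\sa^0_1=a_1-c_2$. Since $Y$ fixes $(v,0,\dots,0)=\sum_\theta m(\theta)u(\theta)$, it fixes $m(\theta_+)u(\theta_+)+m(\theta_-)u(\theta_-)$. So this sequence has equal entries at $j=1$ and $j=2$. By Lemma~\ref{local}(1), $m(\theta_+)\neq m(\theta_-)$.

Now $q^2=c_4/c_2-1$ lies in $F$, and hence so do the entries of $\scc^0$ and $\sbb^0-k$. Thus $L_d$ has entries in ${}^*\mathbb Q$. Conjugate eigenvalues have equal multiplicities, so the discriminant of $L_d$ is a square in ${}^*\mathbb Q$. It equals $\Sigma_d^2-\Delta_d^2+(\sa^0_0-\sa^0_1)^2$, where $\Sigma_d$ is the sum of the off-diagonal entries and
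\[
\Delta_d=(\sbb^0_0-\sbb^0_1)q^{-d}+(\scc^0_0-\scc^0_1)q^d
\]
is their difference. All these numbers have moderate denominators, and only $\Sigma_d$ fails to be moderate. Two distinct squares of non-moderate hyperintegers cannot differ by a moderate amount. Hence $\Delta_d^2=(\sa^0_0-\sa^0_1)^2$ for all even $d\geq d_0$, and therefore $\sbb^0$ and $\scc^0$ are constant.

It follows that the eigenvectors of $L_1$ are $1$ and $\epsilon$. So $w$ is constant, and $u$ is a combination of $1$ and $t$. We have $\scc^0=-\gamma_0$; put $\sbb^0=qy$. Taking $\chi=q^{-1},-q^{-1},q^{-2}$ in \eqref{moment}, we get
\begin{gather*}
(y+\gamma_0)\av t=\gamma_0+\gamma_1,\qquad(y-\gamma_0)\av{\epsilon t}=\gamma_1-\gamma_0,\\
2(y+q\gamma_0)\av{t^2}=(q+1)(\gamma_0+\gamma_1)\av t+(q-1)(\gamma_0-\gamma_1)\av{\epsilon t}.
\end{gather*}
By \eqref{m},
\[
m(\theta_1)=\frac{(y-\gamma_0)(y-\gamma_1)(y+q\gamma_0)}{2(q-1)\gamma_0(\gamma_1y-\gamma_0^2)}.
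\]
By Lemma~\ref{runge}, $\gamma_0^2/\gamma_1\in\{\gamma_0,\gamma_1,-q\gamma_0\}$. As $\gamma_0,\gamma_1>0$, this forces $\gamma_0=\gamma_1$. So $\gamma$ and $\beta$ are constant as well, and Theorem~\ref{main} follows.
\qed

\section{Proofs of Theorems~\ref{bounded} and~\ref{geo}}\label{sec:cor}
\noindent{\bf Proof of Theorem~\ref{bounded}.}
If $\Gamma$ is branched, then Lemma~\ref{pent}(3) gives \eqref{hyp} with $C=C_0\log(B+2)$, and Theorem~\ref{main} applies. By \cite[Theorem~1.7]{Chen}, a distance-regular graph with $c_2>2$ has $D\leq4k/(a_1+4)$. So in a sequence with $b\leq B$, $c_2\geq7$ and $D\to\infty$, the number $\kappa$ is not moderate. By Lemma~\ref{seven}, all such graphs of sufficiently large diameter are branched.
\qed

\noindent{\bf Proof of Theorem~\ref{geo}.}
(1): We have $\tau_2\phi_1=c_2\geq3$ and $\tau_2\geq\phi_1$. If $\tau_2=2$, then $\phi_1=2$, and $\Gamma$ is a Johnson graph by \cite[Theorem~6]{LK}. Let $\tau_2\geq3$. The $\mu$-graph of $x$ and $y$ meets $\tau_2$ lines through $x$, each in $\phi_1$ vertices. A vertex of the $\mu$-graph has only $\phi_1-1$ neighbours other than $x$ on each of these lines that does not contain it. So $\Gamma$ is branched, and Theorem~\ref{bounded} applies.

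Suppose that $\Gamma$ is exceptional. Then $k-b_j=|q|(c_{j+1}-1)$ is bounded in terms of $B$ for $j=1,2$, whereas $r\geq\kappa$ is large. By \eqref{eqgeo}, $\phi_1=\phi_2=1$ and $k-b_2=c_2(k-b_1)$. This gives $c_3=c_2^2-c_2+1$, but both families \eqref{exc} have $c_3>c_2^2$.

So $\Gamma$ has classical parameters. If the base is positive, it equals $b$. If it is negative, then by Terwilliger \cite{Ter95} no vertex is at distances $j,j,j+1$ from the vertices of a triangle. So all $\phi_j$ equal $1$, and $\Gamma$ is a regular near $2D$-gon. It has $a_1\geq1$, since it is not bipartite. A regular near $2D$-gon with $D\geq4$, $a_1\geq1$ and $c_2\geq3$ is a dual polar graph; see \cite{BW} and \cite[Section~9.6]{dkt}. Dual polar graphs have classical parameters with a positive base, so (1) holds.

(2): Otherwise there is a sequence with $b\leq B$ and $\tau_i\to\infty$ for a fixed $i$. Then $r\geq\tau_i$ tends to infinity. The fundamental bound of \cite{JKT} can be written as $r(a_1+b+1)\leq k(b+1)$; see \cite[Section~3]{HHL}. So $\kappa\to\infty$. By Lemma~\ref{local}(3), $c_i$ is bounded, contrary to $c_i\geq\tau_i$.
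\qed

\begin{thebibliography}{99}
\bibitem{BHK} S. Bang, A. Hiraki and J.H. Koolen, Improving diameter bounds for distance-regular graphs, \emph{European J. Combin.} 27 (2006), 79--89.
\bibitem{BI} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.
\bibitem{BL} R.C. Bose and R. Laskar, A characterization of tetrahedral graphs, \emph{J. Combin. Theory} 3 (1967), 366--385.
\bibitem{bcn} A.E. Brouwer, A.M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.
\bibitem{BW} A.E. Brouwer and H.A. Wilbrink, The structure of near polygons with quads, \emph{Geom. Dedicata} 14 (1983), 145--176.
\bibitem{Chen} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620.
\bibitem{vDK} E.R. van Dam and J.H. Koolen, A new family of distance-regular graphs with unbounded diameter, \emph{Invent. Math.} 162 (2005), 189--193.
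\bibitem{dkt} E.R. van Dam, J.H. Koolen and H. Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.} (2016), \#DS22.
\bibitem{DL} M.M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.
\bibitem{God} C.D. Godsil, Bounding the diameter of distance-regular graphs, \emph{Combinatorica} 8 (1988), 333--343.
\bibitem{HHL} Z.-M. Hong, F.-T. Hu and C. Lv, Resolving a problem of Lv and Koolen on the smallest eigenvalue of distance-regular graphs, arXiv:2610.37010.
\bibitem{JKT} A. Juri\v{s}i\'c, J.H. Koolen and P. Terwilliger, Tight distance-regular graphs, \emph{J. Algebraic Combin.} 12 (2000), 163--197.
\bibitem{Kiv} B. Kivva, A characterization of Johnson and Hamming graphs and proof of Babai's conjecture, arXiv:1912.11427.
\bibitem{Koo} J.H. Koolen, On subgraphs in distance-regular graphs, \emph{J. Algebraic Combin.} 1 (1992), 353--362.
\bibitem{KB} J.H. Koolen and S. Bang, On distance-regular graphs with smallest eigenvalue at least $-m$, \emph{J. Combin. Theory Ser. B} 100 (2010), 573--584.
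\bibitem{Leo} D.A. Leonard, Orthogonal polynomials, duality and association schemes, \emph{SIAM J. Math. Anal.} 13 (1982), 656--663.
\bibitem{LK2} C. Lv and J.H. Koolen, Bounding the parameter $\beta$ of a distance-regular graph with classical parameters, arXiv:2410.22994.
\bibitem{LK} C. Lv and J.H. Koolen, On the characterization of geometric distance-regular graphs, arXiv:2601.10330.
\bibitem{QXGK} Z. Qiao, Z.-J. Xia, H.-J. Ge and J.H. Koolen, Three new families of distance-regular graphs with unbounded diameter, arXiv:2612.05259.
\bibitem{Ter85} P. Terwilliger, Distance-regular graphs with girth 3 or 4: I, \emph{J. Combin. Theory Ser. B} 39 (1985), 265--281.
\bibitem{Ter95} P. Terwilliger, Kite-free distance-regular graphs, \emph{European J. Combin.} 16 (1995), 405--414.
\end{thebibliography}

\end{document}
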